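\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Picard number via endomorphisms]
{An elementary proof of Oguiso's theorem on abelian fibered
hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oguiso proved that the generic fiber of an abelian fibered hyperk\"ahler manifold has Picard number one. We give a short proof based on Hartogs' theorem: an endomorphism of the generic fiber multiplies the symplectic form by a constant, and therefore acts on the Lie algebra as a scalar. Neither deformation theory nor the Beauville--Bogomolov--Fujiki form is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a {\it hyperk\"ahler manifold} (HK manifold) of dimension $2n$. Thus $X$ is compact, K\"ahler and simply connected, and $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. Let $f : X \longrightarrow \mathbf P^n$ be a surjective morphism with connected fibers. Its smooth fibers are Lagrangian tori by Matsushita \cite{M1} (see also Theorem \ref{theorem:LAG} below). Following \cite{Og1}, we say that $f$ is an {\it abelian fibered HK manifold} if some subvariety $O \subset X$ is mapped bimeromorphically onto $\mathbf P^n$. In this case $X$ is projective (\cite{Og2} Proposition 3.2, due to Campana), and the scheme-theoretic generic fiber $A_K$ is an abelian variety over $K = \mathbf C(\mathbf P^n)$, with origin given by $O$. Its {\it Picard number} $\rho(A_K)$ is the rank of $NS(A_K) = {\rm Pic}(A_K)/{\rm Pic}^0(A_K)$.
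\par\vskip 4pt

The purpose of this note is to give an elementary proof of the main theorem of \cite{Og1}, on which the results there about Mordell--Weil groups are based.

\begin{theorem}[Oguiso] \label{theorem:PIC}
For every abelian fibered HK manifold $f : X \longrightarrow \mathbf P^n$, one has $\rho(A_K) = 1$.
\end{theorem}

The earlier proofs known to us first show that the restriction map $H^2(X,\mathbf Q) \longrightarrow H^2(F,\mathbf Q)$ to a smooth fiber $F$ has rank one. Oguiso obtains this from the local Torelli theorem and the deformation results of Matsushita \cite{M2} and Voisin \cite{Vo1}. The shortest of these proofs is Matsushita's (\cite{M3} Lemma 2.2), which compares coefficients in the Fujiki relation \cite{Fu} and applies the Hodge--Riemann relations on $F$. That computation is brief, but the Fujiki relation is a substantial theorem, whose usual proofs need either the unobstructedness of deformations of $X$ or Yau's theorem. The restriction map is determined in all degrees in \cite{SY}; see \cite{HM} for a survey.
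\par\vskip 4pt

We do not study the restriction map at all. Instead we use the following statement, which comes in a few lines from the equality $H^0(X,\Omega_X^2) = \mathbf C\sigma$.

\begin{theorem} \label{theorem:END}
Let $f$ be as in Theorem \ref{theorem:PIC} and let $u$ be an endomorphism of the abelian variety $A_K$, defined over $K$. Then there is a constant $c \in \mathbf C$ such that, on every closed fiber over a dense Zariski open subset of $\mathbf P^n$, the differential of $u$ at the origin is multiplication by $c$.
\end{theorem}

Up to an integer factor, the ratio of two polarizations is an endomorphism. So any two polarizations are proportional, which is Theorem \ref{theorem:PIC}.

The ingredients are classical: the correspondence between divisor classes and endomorphisms \cite{Mu}, the fact that a rational self-map of $X$ rescales $\sigma$, and the duality between vertical and horizontal directions in a Lagrangian fibration. We have not found them combined in this way in the literature. Related restrictions on the family of fibers have been obtained in the opposite logical order. Voisin \cite{Vo2} deduces from the rank one statement that the real variation of Hodge structure on $H^1(F)$ is irreducible, and Bakker \cite{Ba} and Varvak \cite{Va} build on this.
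\par\vskip 4pt

That the fibers are Lagrangian tori belongs to the setting of Theorem \ref{theorem:PIC}, and a reader who accepts it needs only Section 2. However, its standard proof also uses the Fujiki relation. To show that this relation is not needed even there, we add a direct proof of the relevant case.

\begin{theorem}[Matsushita] \label{theorem:LAG}
Let $f : X \longrightarrow \mathbf P^n$ be a surjective morphism with connected fibers from a HK manifold of dimension $2n$. Then every smooth fiber of $f$ is a Lagrangian complex torus.
\end{theorem}

Section 2 contains the proofs of Theorems \ref{theorem:PIC} and \ref{theorem:END}. Theorem \ref{theorem:LAG} is proved, independently of them, in Section 3.

\section{Proof of Theorems \ref{theorem:PIC} and \ref{theorem:END}}

Choose a dense Zariski open subset $U \subset \mathbf P^n$ over which $X_U = f^{-1}(U)$ is an abelian scheme with zero section $O \cap X_U$. We shrink $U$ so that the finitely many line bundles and homomorphisms over $K$ that occur below, and the identities between them, extend over $U$.
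\par\vskip 4pt

We begin with Theorem \ref{theorem:END}. The morphism $u : X_U \longrightarrow X_U$ is a rational self-map of the smooth projective variety $X$, so it is defined outside a closed subset of codimension at least two. By Hartogs' theorem, $u^*\sigma$ extends to a holomorphic $2$-form on $X$. Hence
$$u^*\sigma = c\,\sigma \quad \text{for some } c \in \mathbf C\, .$$
Let $F$ be a closed fiber over $U$, with origin $o$. Then $T_oX = T_oF \oplus T_oO$. The differential $du$ at $o$ preserves $T_oF$ and is the identity on $T_oO$, since $u$ fixes the zero section pointwise. So, for $v \in T_oF$ and $w \in T_oO$,
$$\sigma(du(v), w) = \sigma(du(v), du(w)) = c\,\sigma(v,w)\, .$$
Thus $du(v) - cv$ is $\sigma$-orthogonal to $T_oO$. It lies in the Lagrangian subspace $T_oF$, so it is orthogonal to $T_oF$ as well. Since $\sigma$ is non-degenerate, $du(v) = cv$. This proves Theorem \ref{theorem:END}. \qed
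\par\vskip 4pt

For Theorem \ref{theorem:PIC}, recall that a line bundle $L$ on an abelian variety $A$ defines a homomorphism $\varphi_L : A \longrightarrow \hat A$, $x \mapsto t_x^*L \otimes L^{-1}$, to the dual abelian variety. The construction applies to projective abelian schemes and commutes with base change (\cite{MFK} Chapter 6). We use two textbook facts.

\begin{itemize}
\item[(a)] The map $L \mapsto \varphi_L$ is additive with kernel ${\rm Pic}^0(A)$, and $\varphi_L$ is an isogeny if $L$ is ample (\cite{Mu} \S\S 6, 8, 13).
\item[(b)] If $A = V/\Lambda$ is a complex abelian variety, the differential of $\varphi_L$ at the origin is $v \mapsto h_L(v, \cdot)$, where $h_L$ is the Hermitian form on $V$ representing $c_1(L)$. Its imaginary part is integral on $\Lambda$, and $h_L$ is positive definite if $L$ is ample (\cite{Mu} \S\S 2, 3, 9).
\end{itemize}

Let $H$ and $L$ be line bundles on $A_K$, with $H$ ample. As $\varphi_H$ is an isogeny, there are an integer $m > 0$ and a $K$-homomorphism $\psi : \hat A_K \longrightarrow A_K$ with $\varphi_H \circ \psi = m$. The endomorphism $u = \psi \circ \varphi_L$ of $A_K$ then satisfies
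\begin{equation} \label{eq:ratio}
\varphi_H \circ u = m\,\varphi_L\, .
\end{equation}
Let $c$ be the constant attached to $u$ by Theorem \ref{theorem:END}. Differentiating (\ref{eq:ratio}) at the origin of a closed fiber $F = V/\Lambda$ over $U$, we get from (b)
$$c\, h_{H|F} = m\, h_{L|F}\, .$$
Evaluation at $(v,v)$ with $v \ne 0$ shows that $c$ is real. The imaginary parts of the two forms are integral on $\Lambda$, and that of $h_{H|F}$ is not identically zero there. So $c = p/q$ with integers $p$ and $q > 0$.

Now $qu - p$ has zero differential on every closed fiber over $U$. It therefore vanishes on all these fibers, hence on $X_U$ and on $A_K$. By (\ref{eq:ratio}),
$$qm\,\varphi_L - p\,\varphi_H = \varphi_H \circ (qu - p) = 0\, ,$$
so $qm[L] = p[H]$ in $NS(A_K)$ by (a). The class $[H]$ is not torsion, since $\varphi_H$ is an isogeny. Thus $\rho(A_K) = 1$, and Theorem \ref{theorem:PIC} is proved. \qed
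\par\vskip 4pt

No property of the base $\mathbf P^n$ was used in this section. The same proof applies to a Lagrangian fibration with a rational section from a projective HK manifold to any normal projective variety.

\section{Proof of Theorem \ref{theorem:LAG}}

We first show that a smooth fiber $F$ is Lagrangian. This is automatic for $n = 1$, so assume $n \ge 2$. We push the Poisson bracket of $X$ down to $\mathbf P^n$ and use $H^2(\mathbf P^n, \mathcal O) = 0$ to see that it vanishes.

Since $\sigma^n$ has no zeros and $f_*\mathcal O_X = \mathcal O_{\mathbf P^n}$, the formula
\begin{equation} \label{eq:poisson}
f^*\alpha \wedge \sigma^{n-1} = f^*P(\alpha) \wedge \sigma^n
\end{equation}
defines an $\mathcal O_{\mathbf P^n}$-linear map $P : \Omega^2_{\mathbf P^n} \longrightarrow \mathcal O_{\mathbf P^n}$. Being a holomorphic bundle map, $P$ extends to a map from smooth $(2,r)$-forms to smooth $(0,r)$-forms which commutes with $\overline\partial$ and still satisfies (\ref{eq:poisson}).

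Let $\omega$ be the Fubini--Study form. The $(0,2)$-form $P(\omega^2)$ is $\overline\partial$-closed, so it equals $\overline\partial\gamma$ for some $(0,1)$-form $\gamma$. The form $\sigma$ is closed, and $f^*\partial\gamma \wedge \sigma^n = 0$ for reasons of type. Hence
$$\Theta := f^*P(\omega^2) \wedge \sigma^n \wedge \overline\sigma^{\,n-1}
= d\,(f^*\gamma \wedge \sigma^n \wedge \overline\sigma^{\,n-1})\, ,$$
and $\int_X \Theta = 0$ by Stokes' theorem.

On the other hand, write locally $\omega = \sqrt{-1}\sum_j \theta_j \wedge \overline\theta_j$, where the $\theta_j$ form a smooth frame of $(1,0)$-forms, and put $\theta_{jk} = \theta_j \wedge \theta_k$. Then $\omega^2 = 2\sum_{j<k} \theta_{jk} \wedge \overline\theta_{jk}$. By (\ref{eq:poisson}) and its complex conjugate,
$$\Theta = f^*\omega^2 \wedge \sigma^{n-1} \wedge \overline\sigma^{\,n-1}
= 2\sum_{j<k} \vert f^*P(\theta_{jk}) \vert^2\, \sigma^n \wedge \overline\sigma^{\,n}\, .$$
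Thus $\Theta$ is a non-negative multiple of a volume form. Its integral is zero and $f$ is surjective, so $P = 0$.

Let $x \in F$. The isomorphism $T_xX \simeq T_x^*X$ given by $\sigma$ carries $\sigma$ to a form $\sigma^{\vee}$ on $T_x^*X$. It also carries the $\sigma$-orthogonal $(T_xF)^{\perp}$ onto the conormal space $N_x^* = f^*T^*_{f(x)}\mathbf P^n$. In a symplectic basis one checks that
$$n\, a \wedge b \wedge \sigma^{n-1} = \sigma^{\vee}(a,b)\, \sigma^n \qquad (a, b \in T_x^*X)\, .$$
So $P = 0$ implies that $N_x^*$ is isotropic, that is, $(T_xF)^{\perp} \subset T_xF$. Both spaces have dimension $n$, so they are equal and $F$ is Lagrangian.

For any $n \ge 1$, the form $\sigma$ now identifies the tangent bundle of $F$ with its conormal bundle, which is trivial. Choose a global frame of holomorphic vector fields on $F$. The dual $1$-forms are closed because $F$ is compact K\"ahler, so these vector fields commute. Their flows give a transitive action of $\mathbf C^n$ on the compact connected manifold $F$, with discrete stabilizer. Hence $F$ is a complex torus. This proves Theorem \ref{theorem:LAG}. \qed

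\end{document}
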